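\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Paq}{P_{\alpha,q}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sP}{\#\mathsf{P}}
\DeclareMathOperator{\per}{per}

\title{\bfseries Complexity of the $q$-permanent and of its $\alpha$-deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-permanent is the deformation of the permanent in which a permutation with $\ell$ inversions has weight $q^\ell$. We determine its complexity for all values of the parameter. Apart from the easy cases $q=0$ and $q=-1$, it is $\VNP$-complete over every field, and it is $\sP$-hard on zero-one matrices whenever $q$ is algebraic. This settles a classification problem raised by Hung and Kuo \cite{HK}, who proved $\mathsf{Mod}_p\mathsf{P}$-hardness at roots of unity of odd prime power order. We also classify the problem of approximation. It is $\NP$-hard for positive $q\ne1$, and $\sP$-hard for every $q\neq0,-1$ which is not a positive real number. For $q\ne0,\pm1$, the corresponding results are proved for a two parameter family which records the number of cycles as well.

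\smallskip\noindent
{\bfseries 2020 Mathematics Subject Classification:} 68Q17, 15A15, 05A05.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=(x_{ij})$ be an $n$ by $n$ matrix with commuting entries, and let $\ell(\sigma)$ be the number of inversions of a permutation $\sigma\in\Sym n$. The determinant and the permanent
\begin{equation*}
\det X=\sum_{\sigma\in\Sym n}(-1)^{\ell(\sigma)}x_{1\sigma(1)}\dotsb x_{n\sigma(n)},
\qquad
\per X=\sum_{\sigma\in\Sym n}x_{1\sigma(1)}\dotsb x_{n\sigma(n)}
\end{equation*}
differ only in their signs. Nevertheless the first is computable in polynomial time, while by Valiant's theorems \cite{V1,V2} the second is $\sP$-hard on zero-one matrices and $\VNP$-complete in characteristic different from $2$.

For a parameter $q$, the \emph{$q$-permanent} is
\begin{equation*}
\per_qX=\sum_{\sigma\in\Sym n}q^{\ell(\sigma)}x_{1\sigma(1)}\dotsb x_{n\sigma(n)}
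\end{equation*}
(see \cite{Y,BL}; it is also called the $\mu$-permanent or the quantum determinant). It passes through the determinant at $q=-1$, the product of the diagonal entries at $q=0$, and the permanent at $q=1$. The inner product of two decomposable tensors in the $q$-Fock space of \cite{BS} is a $q$-permanent. For $q>0$ and a zero-one matrix $X$, it is the partition function of Mallows permutations with restricted positions.

One is thus led to ask for which $q$ it is easy to compute. Hung and Kuo \cite{HK} raised this problem and studied it on the unit circle. When $q$ is a primitive $p^k$-th root of unity with $p$ an odd prime, they recover $\per X$ modulo $p$ from $\per_qX$, and conclude that $\per_q$ is $\mathsf{Mod}_p\mathsf{P}$-hard on zero-one matrices. They deduce that an efficient approximation algorithm at such a point would collapse the polynomial hierarchy. They also give evidence of hardness at further roots of unity, and results on random matrices. A congruence of this kind does not yield $\sP$-hardness, and none is available when $1-q$ is a unit, for instance at a primitive sixth root of unity.

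More is known for deformations whose coefficients are class functions. Curticapean \cite{C2} established a dichotomy for immanants. The family with coefficients $\alpha^{n-\nu(\sigma)}$, where $\nu(\sigma)$ is the number of cycles, was studied under the name of fermionant by Mertens and Moore \cite{MM} and by de Rugy-Altherre \cite{dR}. The inversion number is not a class function, so these works do not cover $\per_q$. It also matters that the entries commute: when they obey suitable quantum commutation relations, Pak and Soskin \cite{PS} compute quantum determinants in polynomial time.

In this paper we solve the problem for all $q$. The method allows the cycles to be weighted too, so we work with
\begin{equation*}
\Paq(X)=\sum_{\sigma\in\Sym n}\alpha^{n-\nu(\sigma)}q^{\ell(\sigma)}x_{1\sigma(1)}\dotsb x_{n\sigma(n)},
\qquad \per_q=P_{1,q}.
\end{equation*}
The coefficients are those of the quantum $\alpha$-determinant of Kimoto and Wakayama \cite{KW}, who use them with noncommuting entries. We show that $\Paq$ is $\VNP$-complete over an arbitrary field as soon as $\alpha q\ne0$ and $q^2\ne1$. For algebraic parameters it is then $\sP$-hard on zero-one matrices with at most three ones in each row and column. Two ones suffice unless $q^2=-1$, although the ordinary permanent of such a matrix is trivial to compute.

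The role of the condition $q^2\ne1$ is visible in size four:
\begin{equation*}
\Paq\begin{pmatrix}1&0&a&0\\0&1&0&b\\1&0&1&0\\0&1&0&1\end{pmatrix}
=1+\alpha q^3a+\alpha q^3b+\alpha^2q^4ab.
\end{equation*}
The transpositions $(1\,3)$ and $(2\,4)$ are chosen independently, but choosing both produces an extra factor $q^{-2}$. Independent parts of a matrix therefore interact like spins. Our main construction shows that these interactions can be prescribed freely: any even quadratic function of the chosen entries can be added to the inversion number, at a linear cost in the size of the matrix and with only a constant shift in the number of cycles.

The paper is organized as follows. Section \ref{sec:prelim} contains the facts from complexity theory which we use. In Section \ref{sec:boards} we carry out the construction just described (Proposition \ref{prop:quadratic}) and express the partition function of a spin system as a value of $\Paq$ (Proposition \ref{prop:spin}).

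Exact computation is the subject of Section \ref{sec:exact}. We prove $\VNP$-completeness in Theorem \ref{thm:vnp} and $\sP$-hardness in Theorem \ref{thm:sharp}. Under the counting exponential time hypothesis we obtain a lower bound $2^{\Omega(n)}$, which is the correct order for the $q$-permanent. We also show that the exception $q^2=-1$ above is a real one.

The last section deals with approximation. The permanent of a nonnegative matrix has a fully polynomial randomized approximation scheme \cite{JSV}. We show that this property is lost for every algebraic $q\ne0,\pm1$, however close to $1$, unless $\NP=\mathsf{RP}$. When the coefficients of $\Paq$ are not all positive, approximation is even $\sP$-hard (Theorem \ref{thm:approx}). The resulting classification is collected in Corollary \ref{cor:all}.

\subsection*{Conventions}

The parameters $\alpha,q$ lie in a field $K$, and we always put
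\begin{equation*}
t=q^2.
\end{equation*}
The pair $(\alpha,q)$ is called \emph{admissible} if $\alpha q\ne0$ and $t\ne1$. It is called \emph{algebraic} if $\alpha$ and $q$ are complex algebraic numbers. The parameters are fixed, and implied constants may depend on them. For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise.

We write $\cZ_d$ for the set of square zero-one matrices with at most $d$ ones in each row and in each column, and we set
\begin{equation*}
d(q)=\begin{cases}3& q^2=-1,\\ 2&\text{otherwise}.\end{cases}
\end{equation*}
For block diagonal matrices we have $\Paq(A\oplus A')=\Paq(A)\Paq(A')$, because both $\ell$ and $\nu$ are additive over the blocks.

\section{Preliminaries on complexity of matrix functions}\label{sec:prelim}

\subsection{Valiant's classes}

We refer to \cite{B} for the classes $\VP$ and $\VNP$ of families of polynomials over $K$. A \emph{projection} of a polynomial is obtained by substituting variables and elements of $K$ for its variables. A family $(g_n)$ in $\VNP$ is \emph{$\VNP$-complete} if, for every family $(f_n)$ in $\VNP$, each $f_n$ is a projection of some $g_m$ with $m$ polynomially bounded in $n$. The class $\VNP$ is closed under such projections. We use two results of Valiant \cite{V1} (see also \cite{B}).
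\begin{itemize}
\item[(V1)] Over every field, the family $\mathrm{HC}_n=\sum_{\nu(\sigma)=1}x_{1\sigma(1)}\dotsb x_{n\sigma(n)}$ is $\VNP$-complete.
\item[(V2)] If $\phi:\{0,1\}^*\to\{0,1\}$ is computable in polynomial time, then the family $\sum_{e\in\{0,1\}^N}\phi(e)x_1^{e_1}\dotsb x_N^{e_N}$ lies in $\VNP$.
\end{itemize}

\begin{lem}\label{lem:inVNP}
For all $\alpha,q\in K$, the family $\Paq$ lies in $\VNP$.
\end{lem}

\begin{proof}
The polynomial
\begin{equation*}
\sum_{\sigma\in\Sym n}u_1\dotsb u_{n-\nu(\sigma)}\,v_1\dotsb v_{\ell(\sigma)}\,x_{1\sigma(1)}\dotsb x_{n\sigma(n)}
\end{equation*}
is multilinear, and its monomials can be recognized in polynomial time. Apply (V2), and put $u_i=\alpha$ and $v_i=q$.
\end{proof}

\subsection{Counting and approximation}

Let $(\alpha,q)$ be algebraic. To \emph{compute} $\Paq(A)$ for an integer matrix $A$ means to find its coordinates in a fixed basis of $\Q(\alpha,q)$ over $\Q$. To \emph{approximate} a real number $Y\ge0$ \emph{within a factor} $F$ means to find a rational number between $Y/F$ and $FY$. Hardness refers to polynomial time Turing reductions. A \emph{circuit} is a Boolean circuit made of binary AND gates and NOT gates. Counting the satisfying assignments of a circuit is $\sP$-hard, and deciding whether there is one is $\NP$-hard.

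\begin{lem}\label{lem:power}
Fix $0<\varepsilon<1$. Given an oracle which approximates $|\Paq(A)|$ within a factor $2^{n^{1-\varepsilon}}$ for all $A\in\cZ_d$, where $n$ is the size of $A$, one can approximate it within a factor $3/2$ in polynomial time.
\end{lem}

\begin{proof}
Query the direct sum of $k$ copies of $A$, where $k$ is polynomial in $n$ and $k^\varepsilon\ge4n$. The $k$-th root of the answer is within a factor $2^{1/4}$ of $|\Paq(A)|$, and we can approximate this root within a further factor $2^{1/4}$.
\end{proof}

The \emph{counting exponential time hypothesis} will be used in the following form, which is shown in \cite{DHMTW} to be equivalent to the usual one: for some $c>0$, no algorithm counts the satisfying assignments of $3$-CNF formulas with $m$ clauses in time $O(2^{cm})$.

\section{Inversion numbers and spin systems}\label{sec:boards}

In this section we assume only that $\alpha q\ne0$. Weights are taken in a commutative $K$-algebra.

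\subsection{Boards and placements}

We shall insert new rows and columns between the existing ones, so it is convenient to index them by real numbers. A \emph{board} of size $N$ is a finite set $B\subset\R^2$ of \emph{cells} which has $N$ distinct first coordinates (its \emph{rows}) and $N$ distinct second coordinates (its \emph{columns}), together with a weight $w(z)$ for each cell $z$ and a bijection $\pi$ from the columns to the rows. Only the order of the rows and the order of the columns will matter.

A \emph{placement} is a subset $M\subset B$ with exactly one cell in each row and in each column. Let $w(M)$ be the product of the weights of its cells. Let $\ell(M)$ be the number of pairs $(r,c),(r',c')\in M$ with $r<r'$ and $c>c'$. Let $\nu(M)$ be the number of cycles of the permutation of the rows which sends $r$ to $\pi(c)$ for $(r,c)\in M$. We put
\begin{equation*}
Z(B)=\sum_M\alpha^{-\nu(M)}q^{\ell(M)}w(M),
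\qquad x_z(M)=[z\in M]\quad(z\in B).
\end{equation*}

\begin{lem}\label{lem:matrix}
Number the rows and the columns of $B$ by $1,\dots,N$ in increasing order. Let $W$ be the matrix of weights, with zeros outside $B$, and let $\Pi$ be the permutation matrix with ones in the positions $(c,\pi(c))$. Then
\begin{equation*}
\Paq\begin{pmatrix}0&W\\ \Pi&0\end{pmatrix}=\alpha^{2N}q^{N^2+\ell(\pi)}Z(B).
\end{equation*}
\end{lem}

\begin{proof}
A contributing permutation is given by a placement $M$: it sends $r$ to $N+c$ for $(r,c)\in M$, and $N+c$ to $\pi(c)$. It has $\nu(M)$ cycles. It has $\ell(M)$ inversions among the first $N$ positions, $\ell(\pi)$ among the last $N$, and $N^2$ between the two halves.
\end{proof}

\subsection{Subdivision of a cell}

Let $z=(r,c)$ be a cell, and let $p=(r',c')$ be a point such that $r'$ is not a row and $c'$ is not a column. To \emph{subdivide $z$ at $p$} is to replace $z$ by the three cells
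\begin{equation*}
(r,c'),\quad p,\quad(r',c)
\end{equation*}
of weights $w(z),1,1$. A placement of the new set of cells contains either $p$ alone among these three, or both of the other two. Hence
\begin{equation*}
M\longmapsto M'=\begin{cases}
(M\setminus\{z\})\cup\{(r,c'),(r',c)\}& z\in M,\\
M\cup\{p\}& z\notin M
\end{cases}
\end{equation*}
is a weight preserving bijection between the old and the new placements. We use it to identify them. In particular $x_{(r,c')}=x_z$ and $x_p=1-x_z$. We call $p$ \emph{outer} if $r'$ exceeds all rows or $c'$ exceeds all columns.

\begin{lem}\label{lem:subdivide}
Suppose that $p$ is outer. Let $\epsilon=\pm1$ be the sign of $(r'-r)(c'-c)$, and let $m(M)$ be the number of cells of $M$ in the open rectangle with opposite corners $z$ and $p$. Then
\begin{equation*}
\ell(M')=\ell(M)+\kappa+\epsilon\,x_z(M)\bigl(1+2m(M)\bigr),
\end{equation*}
where $\kappa$ does not depend on $M$.
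\end{lem}

\begin{proof}
If $c'$ exceeds all columns, then $p$ forms an inversion with exactly those cells of $M$ whose row exceeds $r'$. So $\ell(M\cup\{p\})=\ell(M)+\kappa$, where $\kappa$ is the number of rows exceeding $r'$. If $r'$ exceeds all rows, the same holds with the number of columns exceeding $c'$. This proves the formula when $z\notin M$.

When $z\in M$, we obtain $M'$ from $M\cup\{p\}$ by exchanging the columns of $z$ and $p$. The contribution of this pair to $\ell$ changes by $\epsilon$. The number of inversions between a third cell and the pair changes by $2\epsilon$ if that cell lies in the rectangle, and does not change otherwise.
\end{proof}

To control the cycles we perform subdivisions in pairs. A \emph{double subdivision} of $z=(r,c)$ consists of subdividing $z$ at a point $p_1=(r_1,c_1)$, then subdividing $p_1$ at a point $p_2=(r_2,c_2)$, and extending $\pi$ by $\pi(c_1)=r_1$ and $\pi(c_2)=r_2$. The new cells which a placement contains are
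\begin{equation}\label{eq:double}
\begin{cases}
(r,c_1),\ (r_1,c),\ (r_2,c_2)& \text{if } x_z=1,\\
(r_1,c_2),\ (r_2,c_1)& \text{if } x_z=0.
\end{cases}
\end{equation}

\begin{lem}\label{lem:cycles}
A double subdivision increases $\nu(M)$ by exactly $1$ for every placement $M$. It preserves the number of cells in each old row and column, and each new row or column contains two cells.
\end{lem}

\begin{proof}
In the first case of \eqref{eq:double}, the step $r\mapsto\pi(c)$ is replaced by $r\mapsto r_1\mapsto\pi(c)$, and $r_2$ is a fixed point. In the second case the transposition of $r_1$ and $r_2$ is added. The last statement is read off from \eqref{eq:double}.
\end{proof}

The following proposition is the key to all our reductions. By a \emph{signed monomial} we mean a monomial with coefficient $\pm1$.

\begin{prop}\label{prop:quadratic}
Let $B$ be a board, and let $Q$ be a sum of $k$ signed monomials of degree at most $2$ in the functions $x_z$. By at most $5k$ double subdivisions one obtains a board $B'$ such that
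\begin{equation*}
Z(B')=\alpha^{a}q^{b}\sum_M\alpha^{-\nu(M)}q^{\ell(M)}\,t^{Q(M)}w(M)
\end{equation*}
for some integers $a,b$, the sum being over the placements of $B$. The board $B'$ and the integers $a,b$ can be found in polynomial time.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cycles}, it is enough to add $2Q$ to $\ell$ up to a constant. After a subdivision every old function $x_z$ is still the indicator of a cell, so we may treat the monomials one at a time. Constant monomials need no treatment. All the points chosen below are outer, and we omit the constants $\kappa$ of Lemma \ref{lem:subdivide}.

\emph{Linear terms.} Let $z=(r,c)$ and $x=x_z$. Let $r_*$ and $c_*$ be the largest row and the largest column. Take $0<\delta<1$ smaller than the distance between any two rows. For signs $\epsilon_1,\epsilon_2$, apply to $z$ the double subdivision with
\begin{equation}\label{eq:linear}
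p_1=(r+\epsilon_1\delta,\;c_*+1),\qquad p_2=\bigl(r_*+2,\;c_*+1+\tfrac12\epsilon_2\bigr).
\end{equation}
The first open rectangle meets no row, and the second meets no column. The signs in Lemma \ref{lem:subdivide} are $\epsilon_1$ and $\epsilon_2$. So $\ell$ increases by
\begin{equation*}
\epsilon_1x+\epsilon_2(1-x)=(\epsilon_1-\epsilon_2)x+\epsilon_2.
\end{equation*}
Thus one double subdivision adds $2x$ or $-2x$, as we please. The choice $\epsilon_1=\epsilon_2=1$ adds only a constant, and we call it \emph{neutral}.

\emph{Positive quadratic terms.} Let $z=(r,c)$, $z'=(r',c')$, $x=x_z$ and $x'=x_{z'}$. If $z=z'$ then $xx'=x$. If $z\ne z'$ and $r=r'$ then $xx'=0$. By symmetry we may therefore assume $r<r'$.

First apply the neutral double subdivision \eqref{eq:linear} to $z$, and write $p_i=(r_i,c_i)$. Then $r_1<r'<r_2$. The two largest columns are now $c_1$ and $c_2=c_1+\frac12$. The column $c_2$ contains just the cells $(r_1,c_2)$ and $p_2$, and $x_{p_2}=x$ by \eqref{eq:double}.

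Next take $\delta'>0$ smaller than the distance between any two of the present rows, and apply to $z'$ the double subdivision with the points
\begin{equation*}
p_3=(r'-\delta',\;c_2+1),\qquad p_4=\bigl(r_2+1,\;c_1+\tfrac14\bigr).
\end{equation*}
Both signs in Lemma \ref{lem:subdivide} are $-1$. The open rectangle between $z'$ and $p_3$ meets no row. The open rectangle between $p_3$ and $p_4$ meets only the column $c_2$. Since $r_1<r'-\delta'<r_2$, it contains $p_2$ but not $(r_1,c_2)$. Hence $\ell$ increases by
\begin{equation*}
-x'-(1-x')(1+2x)=2xx'-2x-1.
\end{equation*}
A third double subdivision adds $2x$. Altogether we have added $2xx'$.

\emph{Negative quadratic terms.} A neutral double subdivision of $z$ creates a cell with indicator $1-x$. We then add $2(1-x)x'$ and $-2x'$. This adds $-2xx'$ with at most five double subdivisions.

All the omitted constants are explicit, and the rows and columns can be renumbered by integers after each step. So the construction takes polynomial time.
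\end{proof}

\begin{ex}
Let $B$ be the full $2$ by $2$ board with weights $x_{ij}$. Applying \eqref{eq:linear} to $z=(1,1)$ with $\epsilon_1=1$ and $\epsilon_2=-1$ gives the matrix of weights
\begin{equation*}
W=\begin{pmatrix}0&x_{12}&0&x_{11}\\1&0&1&0\\x_{21}&x_{22}&0&0\\0&0&1&1\end{pmatrix}.
\end{equation*}
Its placements are $4123$ and $2314$, so that
$\per_qW=q\,(t\,x_{11}x_{22}+q\,x_{12}x_{21})$. Apart from the common factor $q$, the term containing $z$ has been multiplied by $t$.
\end{ex}

\subsection{Spin systems}

A \emph{spin system} consists of the following data:
\begin{itemize}
\item spins $y_1,\dots,y_m$, where $y_v$ takes values in $\{1,\dots,d_v\}$ and $d_v\in\{2,3\}$;
\item weights $w_{v,1},\dots,w_{v,d_v}$ for each spin;
\item an \emph{energy} $Q$, which is a sum of $k$ signed monomials of degree at most $2$ in the indicators $s_{v,j}=[y_v=j]$.
\end{itemize}
Its \emph{length} is $m+k$, and its partition function is
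\begin{equation*}
Z=\sum_yt^{Q(y)}\prod_{v=1}^mw_{v,y_v}.
\end{equation*}
Spins are called binary or ternary according to $d_v$. The system is \emph{plain} if each spin either has all weights equal to $1$, or is binary with weights $(1,\alpha q)$.

\begin{prop}\label{prop:spin}
Given a spin system, one can construct in polynomial time integers $a,b$ and a square matrix $A$, of size at most a constant times the length, such that
\begin{equation*}
\Paq(A)=\alpha^aq^bZ.
\end{equation*}
Each entry of $A$ is $0$, $1$ or one of the weights. If the system is plain, we can take $A\in\cZ_d$ with $d=\max_vd_v$.
\end{prop}

\begin{proof}
To a spin $y_v$ we attach a board with rows and columns $0,1,\dots,2d_v$, with $\pi$ the identity, and with the cells
\begin{equation*}
(0,2j-1),\quad(2j-1,0),\quad(2j-1,2j),\quad(2j,2j-1),\quad(2j,2j)\qquad(1\le j\le d_v).
\end{equation*}
The cell $(0,2j-1)$ has weight $w_{v,j}$ and the other cells have weight $1$. No row or column has more than $d_v$ cells.

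A placement contains $(0,2j-1)$ for exactly one $j$. It must then contain $(2j,2j)$, hence $(2j-1,0)$, hence $(2i-1,2i)$ and $(2i,2i-1)$ for all $i\ne j$. So there is one placement for each $j$, namely the permutation
\begin{equation*}
(0,\;2j-1)\prod_{i\ne j}(2i-1,\;2i).
\end{equation*}
It has $d_v+1$ cycles and $(4j-3)+(d_v-1)=d_v+4(j-1)$ inversions.

Put these boards along the diagonal to form one board $B$. Its placements correspond to the configurations $y$, and each $s_{v,j}$ is the indicator of a cell. The function $\nu$ is constant, and $\ell=4\sum_{v,j}(j-1)s_{v,j}$ up to a constant. Now apply Proposition \ref{prop:quadratic} to
\begin{equation}\label{eq:correction}
Q-2\sum_{v,j}(j-1)s_{v,j},
\end{equation}
which is a sum of at most $k+6m$ signed monomials, and then apply Lemma \ref{lem:matrix}. This gives the required matrix. By Lemma \ref{lem:cycles} it has at most $\max_vd_v$ nonzero entries in each row and column.

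For a binary spin with weights $(1,\alpha q)$ we may use instead the full $2$ by $2$ board with unit weights and $\pi$ the identity. Its two placements contribute $\alpha^{-2}$ and $\alpha^{-2}\cdot\alpha q$, so such a spin is simply left out of the sum in \eqref{eq:correction}. This proves the last assertion.
\end{proof}

\section{Hardness of exact computation}\label{sec:exact}

From now on the pair $(\alpha,q)$ is admissible, unless stated otherwise.

\subsection{Circuits and linear equations}

A \emph{literal} in variables $e_1,\dots,e_m\in\{0,1\}$ is one of the expressions $0$, $1$, $e_i$, $1-e_i$. By an \emph{equation} we shall always mean a condition
\begin{equation*}
L=0,\qquad L=\lambda_1+\lambda_2+\lambda_3-1,
\end{equation*}
where the $\lambda_i$ are literals. Note that $L$ takes values in $\{-1,0,1,2\}$. We record a standard encoding.

\begin{lem}\label{lem:circuit}
For a circuit with $n$ inputs and $g$ gates there is a system of at most $3g+1$ equations, in the inputs and at most $4g$ further variables, such that each satisfying assignment extends to exactly one solution and no other assignment extends to a solution.
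\end{lem}

\begin{proof}
We represent the value of each gate by a literal. A NOT gate replaces $\lambda$ by $1-\lambda$. For an AND gate with inputs $\lambda,\mu$, take new variables $f_{00},f_{01},f_{10},f_{11}$ and impose
\begin{equation*}
(1-\lambda)+f_{10}+f_{11}=1,\qquad\lambda+f_{00}+f_{01}=1,\qquad(1-\mu)+f_{01}+f_{11}=1.
\end{equation*}
If $\lambda=1$, these force $f_{00}=f_{01}=0$, $f_{11}=\mu$ and $f_{10}=1-\mu$. If $\lambda=0$, they force $f_{10}=f_{11}=0$, $f_{01}=\mu$ and $f_{00}=1-\mu$. In both cases the solution is unique and $f_{11}=\lambda\mu$. Finally impose $\lambda+0+0=1$ on the output literal $\lambda$.
\end{proof}

We regard each variable $e_v$ as the indicator $s_{v,2}$ of a binary spin. Its weights are $(1,1)$ unless we say otherwise. To enforce an equation we use a \emph{gadget}, that is, a bounded number of new spins and new terms in the energy. Summing over the new spins multiplies the contribution of $(e_1,\dots,e_m)$ by a function of the three literals, which we call the \emph{factor} of the gadget.

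\subsection{$\VNP$-completeness}

\begin{lem}\label{lem:exact}
Over any field there is a gadget, with weights in $K$, whose factor is a nonzero constant times $[L=0]$.
\end{lem}

\begin{proof}
Take a ternary spin with unit weights and indicators $s_1,s_2,s_3$. For each $i=1,2,3$, take another ternary spin with weights $(1,1,-t-t^{-1})$ and indicators $s'_{i,1},s'_{i,2},s'_{i,3}$, and add $(s'_{i,1}-s'_{i,2})(s_i-\lambda_i)$ to the energy. The sum over the latter spin is
\begin{equation*}
t^{s_i-\lambda_i}+t^{\lambda_i-s_i}-t-t^{-1}=(2-t-t^{-1})\,[s_i=\lambda_i].
\end{equation*}
The first spin has a value with $(s_1,s_2,s_3)=(\lambda_1,\lambda_2,\lambda_3)$ precisely when $L=0$, and that value is then unique. So the factor is $(2-t-t^{-1})^3[L=0]$. Finally $2-t-t^{-1}=-(t-1)^2/t\ne0$.
\end{proof}

\begin{thm}\label{thm:vnp}
Let $K$ be any field and let $(\alpha,q)$ be admissible. Then the family $\Paq$ is $\VNP$-complete.
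\end{thm}

\begin{proof}
Take a circuit of polynomial size with inputs $e_{ij}$ ($1\le i,j\le n$) which accepts exactly the permutation matrices of $n$-cycles. Form the equations of Lemma \ref{lem:circuit}, attach the gadget of Lemma \ref{lem:exact} to each of them, and give the spin of $e_{ij}$ the weights $(1,x_{ij})$. The partition function is a nonzero constant times $\mathrm{HC}_n$.

Proposition \ref{prop:spin} gives a matrix $A$ of polynomial size, whose entries are variables and elements of $K$, with $\Paq(A)=c\,\mathrm{HC}_n$ for some $c\in K^\times$. Hence $\mathrm{HC}_n=\Paq(A\oplus(c^{-1}))$. We conclude by (V1) and Lemma \ref{lem:inVNP}.
\end{proof}

\begin{cor}\label{cor:vnp}
Over any field, $\per_q$ lies in $\VP$ if $q\in\{0,-1\}$, and is $\VNP$-complete otherwise.
\end{cor}

\begin{proof}
The first assertion is clear. For the second, the only case not covered by Theorem \ref{thm:vnp} is $q=1\ne-1$. This is the permanent in characteristic different from $2$, which is $\VNP$-complete by \cite{V1}.
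\end{proof}

\subsection{Zero-one matrices}

The negative weight in Lemma \ref{lem:exact} is not available in a zero-one matrix. We replace it by a gadget which merely favours the solutions, and repeat that gadget many times. Amplification of this kind is familiar from the study of the Ising model (see \cite{JS,GG}).

\begin{lem}\label{lem:soft}
Let $(\alpha,q)$ be admissible and algebraic. There is a gadget, whose spins have unit weights and at most $d(q)$ values, with factor $\gamma\,\theta_L$, where $\gamma,\theta_L\in\Q(q)$ satisfy
\begin{equation*}
\gamma\ne0,\qquad\theta_0=1,\qquad|\theta_L|<1\quad(L=-1,1,2).
\end{equation*}
\end{lem}

\begin{proof}
If $|t|\ne1$, add $L^2$ to the energy when $|t|<1$, and $-L^2$ when $|t|>1$. No new spin is needed.

If $|t|=1$ and $t\ne-1$, take a binary spin with indicator $e$ and add $eL$ to the energy. The factor is $1+t^L$. For $L=-1,1,2$ we have $t^L\ne1$, and so $|1+t^L|<2$.

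If $t=-1$, take a ternary spin with indicators $s_1,s_2,s_3$ and three binary spins with indicators $e'_1,e'_2,e'_3$, and add $\sum_ie'_i(s_i-\lambda_i)$ to the energy. The sum over $e'_i$ is $2\,[s_i=\lambda_i]$, so the factor is $8\,[L=0]$.
\end{proof}

The weights $\zeta$ in the next statement will be needed only in Section \ref{sec:approx}.

\begin{prop}\label{prop:main}
Let $(\alpha,q)$ be admissible and algebraic, and let $\zeta$ be $\alpha q$ or $q^2$. Given a circuit $C$ and a set $J$ of its inputs, one can construct in polynomial time a matrix $A\in\cZ_{d(q)}$ and a nonzero number $c\in\Q(\alpha,q)$ such that
\begin{equation*}
\Bigl|\,c^{-1}\Paq(A)-\sum_{e\,:\,C(e)=1}\ \prod_{i\in J}\zeta^{e_i}\Bigr|\le\frac1{10}.
\end{equation*}
\end{prop}

\begin{proof}
Suppose that Lemma \ref{lem:circuit} gives $k$ equations $L_1=\dots=L_k=0$ in $m$ variables. Attach $r$ copies of the gadget of Lemma \ref{lem:soft} to each equation. If $\zeta=\alpha q$, give the spins in $J$ the weights $(1,\alpha q)$. If $\zeta=q^2$, add $\sum_{i\in J}e_i$ to the energy instead. We obtain a plain system with
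\begin{equation*}
Z=\gamma^{rk}\sum_{e\in\{0,1\}^m}\ \prod_{i\in J}\zeta^{e_i}\prod_{h=1}^k\theta_{L_h(e)}^{\,r}.
\end{equation*}
The solutions of the equations contribute to $\gamma^{-rk}Z$ exactly the sum in the statement. Choose $0<\vartheta<1$ with $|\theta_L|\le\vartheta$ for $L\ne0$. The remaining terms contribute at most $2^m\max(1,|\zeta|)^m\vartheta^r$ in modulus. This is at most $1/10$ when $r$ is a suitable constant multiple of $m$. Now apply Proposition \ref{prop:spin}, and put $c=\alpha^aq^b\gamma^{rk}$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $(\alpha,q)$ be admissible and algebraic. Then computing $\Paq(A)$ for $A\in\cZ_{d(q)}$ is $\sP$-hard.
\end{thm}

\begin{proof}
Take $J=\emptyset$ in Proposition \ref{prop:main}. The number of satisfying assignments of $C$ is the integer nearest to $|c^{-1}\Paq(A)|$.
\end{proof}

Squared norms of decomposable tensors in the $q$-Fock space are $q$-permanents of Gram matrices. The usual interpolation argument shows that this case is hard too.

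\begin{cor}
Let $q\ne0,\pm1$ be algebraic. Then computing $\per_q$ on positive definite symmetric integer matrices is $\sP$-hard.
\end{cor}

\begin{proof}
For $A\in\cZ_3$ of size $n$, put $S=\left(\begin{smallmatrix}0&A\\A^{T}&0\end{smallmatrix}\right)$. Since $\ell(\sigma^{-1})=\ell(\sigma)$, we have $\per_qS=q^{n^2}(\per_qA)^2$. The matrix $S+xI$ is positive definite for $x>3$, and $\per_q(S+xI)$ is a polynomial of degree $2n$ in $x$. Its values at $x=4,\dots,2n+4$ therefore determine $(\per_qA)^2$. This suffices for the proof of Theorem \ref{thm:sharp}, which uses only the modulus of $\per_qA$.
\end{proof}

\subsection{Exponential time}

Let $F(S)$ be the $q$-permanent of the submatrix of $X$ on the first $|S|$ rows and the set $S$ of columns. Then
\begin{equation*}
F(S)=\sum_{j\in S}q^{|\{i\in S\,:\,i>j\}|}\,x_{|S|,j}\,F(S\setminus\{j\}),
\end{equation*}
so $\per_qX$ can be found with $O(n2^n)$ arithmetic operations. Because Proposition \ref{prop:spin} has linear cost, we can match this up to the constant in the exponent. We use the block interpolation method of Curticapean \cite{C1}.

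\begin{thm}
Let $(\alpha,q)$ be admissible and algebraic, and assume the counting exponential time hypothesis. Then there is $\eta>0$ such that no algorithm computes $\Paq$ on the matrices of size $n$ in $\cZ_{d(q)}$ in time $O(2^{\eta n})$.
\end{thm}

\begin{proof}
Suppose that there is such an algorithm for every $\eta>0$. Consider a $3$-CNF formula with $m$ clauses in which every variable occurs. By Lemma \ref{lem:circuit} it has as many satisfying assignments as a system of $O(m)$ equations in $O(m)$ variables has solutions. Fix an integer $b\ge1$, and divide the equations into $g=O(m/b+1)$ groups of at most $b$ equations.

Let $\Xi$ be the set of numbers $\theta_{-1}^{\,i}\theta_1^{\,j}\theta_2^{\,k}$ with $i,j,k\ge0$ and $1\le i+j+k\le b$, where $0^0=1$. It has $D<(b+1)^3$ elements, all of modulus less than $1$. Put
\begin{equation*}
f(z)=\prod_{\xi\in\Xi}\frac{z-\xi}{1-\xi}=\sum_{r=0}^Df_rz^r.
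\end{equation*}
For an assignment $e$, let $\xi_h(e)$ be the product of the $\theta_{L(e)}$ over the equations of the $h$-th group. Then $f(\xi_h(e))$ is $1$ if all these equations hold, and $0$ otherwise. So the number of solutions equals
\begin{equation*}
\sum_{0\le r_1,\dots,r_g\le D}f_{r_1}\dotsb f_{r_g}\sum_e\xi_1(e)^{r_1}\dotsb\xi_g(e)^{r_g}.
\end{equation*}

Up to a power of $\gamma$, the inner sum is the partition function obtained by attaching $r_h$ copies of the gadget of Lemma \ref{lem:soft} to each equation of the $h$-th group. By Proposition \ref{prop:spin} it is determined by one value of $\Paq$ on a matrix in $\cZ_{d(q)}$ of size $O(Dm)$. The total time is $(D+1)^g\,2^{O(\eta Dm)}$ times a polynomial in $m$. Choosing first $b$ large and then $\eta$ small, we make this $O(2^{cm})$ for any given $c>0$. This contradicts the hypothesis.
\end{proof}

\subsection{The exceptional values $q=\pm\sqrt{-1}$}

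The bound $d(q)$ in Theorem \ref{thm:sharp} is optimal for the $q$-permanent. This is obvious when $d(q)=2$, and the other case is as follows.

\begin{prop}
If $q=\pm\sqrt{-1}$, then $\per_qA$ can be computed in polynomial time for $A\in\cZ_2$.
\end{prop}

\begin{proof}
The bipartite graph of $A$ is a disjoint union of paths and of, say, $m$ even cycles. If it has no perfect matching then $\per_qA=0$. Otherwise the contributing permutations $\sigma_s$ are indexed by $s\in\{0,1\}^m$, and the indicator of each entry is one of $0,1,s_v,1-s_v$. Summing over the pairs of entries in inverted position, we find integers such that
\begin{equation*}
\ell(\sigma_s)=h_0+\sum_vh_vs_v+\sum_{u<v}h_{uv}s_us_v.
\end{equation*}
Changing $s_v$ multiplies $\sigma_s$ by a cycle whose length depends only on $v$. Hence $\ell(\sigma_s)$ is an affine function of $s$ modulo $2$, and all $h_{uv}$ are even. It follows that
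$H(x)=h_0+\sum_vh_vx_v^2+\sum_{u<v}h_{uv}x_ux_v$,
taken modulo $4$, depends only on $x$ modulo $2$. Therefore
\begin{equation*}
\per_qA=2^{-m}\sum_{x\in(\Z/4\Z)^m}q^{H(x)}.
\end{equation*}
Exponential sums of quadratic polynomials over $(\Z/N\Z)^m$ can be evaluated in polynomial time \cite{CCLL}, which proves the proposition.
\end{proof}

\section{Hardness of approximation}\label{sec:approx}

In this section $(\alpha,q)$ is admissible and algebraic. We call the pair \emph{positive} if $\alpha q$ and $q^2$ are both positive real numbers. Since $\ell(\sigma)\equiv n-\nu(\sigma)\pmod2$, we have
\begin{equation}\label{eq:positive}
\alpha^{n-\nu(\sigma)}q^{\ell(\sigma)}=(\alpha q)^{n-\nu(\sigma)}\,t^{(\ell(\sigma)-n+\nu(\sigma))/2}
\end{equation}
with integer exponents. So all coefficients of $\Paq$ are positive when the pair is positive.

\subsection{Positive and non-positive parameters}

For a pair which is not positive we create cancellation by means of the following observation.

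\begin{lem}\label{lem:cone}
Let $\zeta\ne0$ be an algebraic number which is not a positive real number. Then $a\zeta^j+b\zeta^{j+1}=-1$ for some integer $j\ge0$ and some real algebraic numbers $a,b\ge0$.
\end{lem}

\begin{proof}
If $\zeta<0$, take $j=0$, $a=0$ and $b=-1/\zeta$. Otherwise we may assume, after complex conjugation, that $\zeta$ has argument $\varphi\in(0,\pi)$. Choose $j$ with $j\varphi<\pi\le(j+1)\varphi$. Then $\zeta^j$ and $\zeta^{j+1}$ are linearly independent over $\R$, and $-1$ lies in the cone which they span. The coefficients solve a real linear system with algebraic entries.
\end{proof}

In part (2) below we recover an integer $N$ from rough estimates of $|N-x|$. This device was used for the permanent by Aaronson and Arkhipov \cite{AA}, and for the Ising model by Goldberg and Guo \cite{GG}.

\begin{thm}\label{thm:approx}
Fix $0<\varepsilon<1$, and consider the problem of approximating $|\Paq(A)|$ within a factor $2^{n^{1-\varepsilon}}$ for matrices $A\in\cZ_{d(q)}$ of size $n$.
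\begin{enumerate}
\item[\upshape(1)] The problem is $\NP$-hard.
\item[\upshape(2)] If $(\alpha,q)$ is not positive, then it is $\sP$-hard.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that we have an oracle for the problem. The number $c$ of Proposition \ref{prop:main} is a product of polynomially bounded powers of fixed nonzero algebraic numbers, so $|c|$ can be approximated within a factor $4/3$ in polynomial time. By Lemma \ref{lem:power} we can then approximate $|c^{-1}\Paq(A)|$ within a factor $2$.

(1) Take $J=\emptyset$. The estimate is at most $1/5$ if the circuit is unsatisfiable, and at least $9/20$ otherwise.

(2) One of $\alpha q$ and $q^2$ is not a positive real number. Call it $\zeta$, and take $j,a,b$ from Lemma \ref{lem:cone}. Fix a power $D$ of $2$ with
\begin{equation*}
|\zeta|^j+|\zeta|^{j+1}+\tfrac1{10}\le\tfrac1{10}D.
\end{equation*}
Let $C$ be a circuit with $k$ inputs and $N$ satisfying assignments. For an integer $0\le x\le2^k$, compute integers $a_x,b_x\ge0$ with $|a_x-Dxa|\le1$ and $|b_x-Dxb|\le1$.

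We build a circuit $C_x$ of polynomial size. Its input consists of a two-bit integer $i$, a word $u$ of $j+1$ bits, and a word $v$ of $k+O(1)$ bits. It accepts in the following three cases:
\begin{itemize}
\item $i=0$, the word $u$ is zero, and $v$ consists of a satisfying assignment of $C$, then $\log_2D$ arbitrary bits, then zeros;
\item $i=1$, $u=(1,\dots,1,0)$, and $v<a_x$ as a binary integer;
\item $i=2$, $u=(1,\dots,1,1)$, and $v<b_x$ as a binary integer.
\end{itemize}
With $J$ the set of bits of $u$, the weighted sum in Proposition \ref{prop:main} is
\begin{equation*}
DN+a_x\zeta^j+b_x\zeta^{j+1}.
\end{equation*}
It differs from $D(N-x)$ by at most $|\zeta|^j+|\zeta|^{j+1}$. Dividing our estimate by $D$, we obtain a rational number $F(x)$ with
\begin{equation}\label{eq:estimate}
\tfrac12\bigl(|N-x|-\tfrac1{10}\bigr)\le F(x)\le2\bigl(|N-x|+\tfrac1{10}\bigr).
\end{equation}

Suppose that $N$ is known to lie in an interval of length $W\ge100$ with integer endpoints. Evaluate $F$ at the endpoints and at intermediate points spaced $\lceil W/100\rceil\le W/50$ apart, and let $x_*$ be the point with the smallest value. One of the points is within $W/100$ of $N$. By \eqref{eq:estimate},
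\begin{equation*}
|N-x_*|\le4\Bigl(\frac W{100}+\frac1{10}\Bigr)+\frac1{10}\le\frac W4.
\end{equation*}
So a bounded number of queries halves the interval. Starting from $[0,2^k]$, we reach an interval of length less than $100$ in at most $k$ rounds. In that interval $N$ is the only integer $x$ with $F(x)\le1/5$.
\end{proof}

The hypothesis of part (2) cannot be dropped unless the polynomial hierarchy collapses, as we see from the next statement and Toda's theorem \cite{T}.

\begin{prop}\label{prop:positive}
If $(\alpha,q)$ is positive, then $\Paq(A)$ can be approximated within a factor $2$, for all zero-one matrices $A$, in randomized polynomial time with an $\NP$ oracle.
\end{prop}

\begin{proof}
The number of permutations supported on $A$ with given values of $\ell$ and $\nu$ is a $\sP$ function. By \eqref{eq:positive}, $\Paq(A)$ is a positive linear combination of polynomially many such numbers. By Stockmeyer's theorem \cite{S}, each $\sP$ function can be approximated within any constant factor greater than $1$, with exponentially small probability of error, in randomized polynomial time with an $\NP$ oracle.
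\end{proof}

\subsection{The classification for the $q$-permanent}

For $\alpha=1$ the pair is positive exactly when $q>0$. Combining Theorems \ref{thm:sharp} and \ref{thm:approx} and Proposition \ref{prop:positive} with the results of \cite{V2,JSV} at $q=1$, we obtain the Boolean counterpart of Corollary \ref{cor:vnp}.

\begin{cor}\label{cor:all}
Let $q$ be an algebraic number, and consider $\per_q$ on zero-one matrices.
\begin{enumerate}
\item[\upshape(1)] If $q=0$ or $q=-1$, it is computable in polynomial time. For every other $q$ it is $\sP$-hard.
\item[\upshape(2)] If $q=1$, it has a fully polynomial randomized approximation scheme.
\item[\upshape(3)] If $q>0$ and $q\ne1$, it is $\NP$-hard to approximate within a factor $2^{n^{1-\varepsilon}}$, and it can be approximated within a factor $2$ in randomized polynomial time with an $\NP$ oracle.
\item[\upshape(4)] If $q\neq0,-1$ is not a positive real number, its modulus is $\sP$-hard to approximate within a factor $2^{n^{1-\varepsilon}}$.\qed
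\end{enumerate}
\end{cor}

\begin{rem}
The recursion over sets of columns, which computes $\per_q$ in time $2^{O(n)}$, does not keep track of cycles. We do not know whether $\Paq$ can be computed in time $2^{O(n)}$ for admissible pairs with $\alpha^2\ne1$.
\end{rem}

\end{document}
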